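# Sparsest graphs of given diameter and maximum degree via intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1962, Erdős and Rényi asked for the least number $e_d(n,k)$ of edges in a graph with $n$ vertices, maximum degree at most $k$ and diameter at most $d$. We find the asymptotics of this function for every fixed $d$, except on finitely many critical scales $n=\Theta(k^i)$.

In the main range $k^{d-1}\ll n\ll k^d$ we prove that $e_d(n,k)=(c_d+o(1))\,n^2/k^{d-1}$ with an explicit constant $c_d$. For example, $c_3=(11+5\sqrt5)/4$ and $c_4=27/4$. The lower bound of Erdős, Rényi and Sós has constant $1$, which turns out to be correct only for $d=2$. For smaller $n$, we find the asymptotic number of edges needed on top of a spanning tree.

The method is phrased in terms of a variant of the balanced intersecting systems of Yakunin, Kupavskii, Sushin and Moiseev. Informally, the ground set becomes a graph, and two sets only have to be close to each other. The optimal cost of such systems is bounded from below by a spectral inequality. It is attained by two different constructions, one for odd and one for even $d$.

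## 1 Introduction

This paper is about the following network design problem. We must connect $n$ vertices so that each has at most $k$ neighbours and any two are joined by a path with at most $d$ edges. The aim is to use as few edges as possible.

**Definition 1 (Cost of a network).** Let $e_d(n,k)$ be the least number of edges in a graph with $n$ vertices, maximum degree at most $k$ and diameter at most $d$. The *excess* of a connected graph $G$ is
$$\operatorname{exc}(G)=|E(G)|-|V(G)|+1 .$$

The problem was posed by Erdős and Rényi [7] and developed by Erdős, Rényi and Sós [8], who denote the function by $F_d(n,k)$ and prescribe the maximum degree exactly. Their motivation is a system of airports. Each airport can serve at most $k$ direct routes, and every journey should take at most $d$ flights.

Two simple observations delimit the interesting range. By the Moore bound, no such graph exists unless $n\le(1+o(1))k^d$. If $n\le(k-1)^{\lfloor d/2\rfloor}$, then a tree is enough.

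For $d=2$, good graphs come from intersecting families. Fix a small set of hubs, give every vertex $v$ a set $F_v$ of hubs, and join $v$ to all of $F_v$. If any two of these sets intersect, the diameter is at most $2$. The degree condition says that no hub lies in too many sets. The lines of a projective plane give $e_2(n,k)=(1+o(1))n^2/k$ for $k\ll n\ll k^2$ [8].

For $d\ge3$, the lower bound $(1-o(1))n^2/k^{d-1}$ for $n\ll k^d$ was proved in [8]. To our knowledge, the correct constant in the range $k^{d-1}\ll n\ll k^d$ has not been determined for any $d\ge3$.

Our formulation in terms of systems follows the work of Yakunin, Kupavskii, Sushin and Moiseev [13] on edge partitioning. They also assign to the vertices sets from an intersecting family. Their key step is to ask only that the loads of the elements be balanced, with no symmetry required. This has two benefits. An arbitrary solution induces a system of the same kind, so optimal systems give lower bounds as well as upper bounds. Also, an algebraic system that falls slightly short can be completed by adding new elements. We show that both benefits persist when the hubs may be joined to each other.

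### 1.1 Main results

**Definition 2 (The constants).** Put $c_1=1/2$ and $c_2=1$. For odd $t\ge3$, put
$$c_t=\min_{0<y<1}\frac{2-y}{2y^{t-2}(1-y)^2}.$$
For even $t=2m+2\ge4$, put
$$c_t=\min_{0<y<1}\frac{1}{y^{m}(1-y)^2}=\frac{(m+2)^{m+2}}{4m^m}.$$

The minima are attained at $y=\frac12\bigl(3-\sqrt{(t+7)/(t-1)}\bigr)$ and $y=m/(m+2)$, respectively. The first values are as follows.

| $t$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $c_t$ | $1/2$ | $1$ | $(11+5\sqrt5)/4\approx5.545$ | $27/4$ | $\approx20.007$ | $16$ |

As $t$ grows, $c_t\sim \mathrm e^2t^2/8$ along odd $t$, and $c_t\sim \mathrm e^2t^2/16$ along even $t$.

The first theorem covers the range in which the number of edges is superlinear.

**Theorem 3.** Let $d\ge2$ be fixed, and let $k^{d-1}\ll n\ll k^d$. Then
$$e_d(n,k)=(c_d+o(1))\frac{n^2}{k^{d-1}} .$$

For smaller $n$ the optimal graphs have $(1+o(1))n$ edges, and the quantity of interest is the excess. It has the same form, but the constant changes each time $n$ passes a power of $k$.

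**Theorem 4.** Let $d\ge2$ and $0\le j\le(d-1)/2$ be fixed integers, and let $k^{d-j-1}\ll n\ll k^{d-j}$. Then
$$e_d(n,k)=n-1+(c_{d-2j}+o(1))\frac{n^2}{k^{d-1}} .$$

Together with trees, Theorem 4 covers all feasible parameters except the critical scales $n=\Theta(k^i)$ with $\lfloor d/2\rfloor\le i\le d$. We do not determine the constants on these scales.

The cases $d-2j\le2$ arise by hanging trees on classical constructions and are included for completeness. The main content is in the cases $d-2j\ge3$.

### 1.2 Notation

Graphs are finite and simple. We write $|G|$ and $e(G)$ for the numbers of vertices and edges, and $[N]=\{1,\dots,N\}$. The distance between two vertex sets is the least distance between their members.

All asymptotics are taken along a sequence with $k\to\infty$, and $k$ is assumed to be large. We write $f\ll g$ for $f=o(g)$. Implicit constants may depend on the parameters that are declared fixed.

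We often use the fact that, in a graph of maximum degree at most $k$, a ball of radius $i$ has at most $2k^i$ vertices.

### 1.3 Linked systems

**Definition 5 (System).** A *system* $S=(K,\mathcal F)$ consists of a graph $K$, called the *core*, and a list $\mathcal F=(F_1,\dots,F_N)$ of subsets of $V(K)$. Repeated sets are allowed.

**Definition 6 (Linked system).** A system is *$r$-linked* if $\operatorname{dist}_K(F_u,F_v)\le r$ for all $u,v\in[N]$. We denote by $W_r(S)$ the number of tuples $(u,x_0,\dots,x_r,v)$ such that $x_0\dots x_r$ is a walk in $K$, $x_0\in F_u$ and $x_r\in F_v$.

Thus a system is $0$-linked exactly when its sets form an intersecting family.

**Definition 7 (Load, rank and cost).** For $x\in V(K)$, let $\ell(x)$ be the number of indices $v$ with $x\in F_v$. The *load* of $x$ is $\ell(x)+\deg_K(x)$, and the load of $S$ is the largest load of a core vertex. The *rank* of $S$ is $\max_v|F_v|$. Its *cost* is
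$$\operatorname{cost}(S)=e(K)+\sum_v|F_v| .$$

A bound on the load plays the role of the balance condition in [13]. The new feature is that an element must divide its capacity between sets and other elements.

### 1.4 Structure of the paper

Section 2 states the results on systems, and Section 3 places them in the literature. Section 4 turns systems into graphs, and Section 5 turns graphs into systems. Section 6 determines the optimal cost of a linked system. These three sections are independent of each other, and Section 7 combines them to prove Theorems 3 and 4. Open questions are collected in Section 8.

## 2 Our results

### 2.1 Upper bounds via linked systems

A linked system with a small core and small rank yields a graph with almost the same parameters.

**Theorem 8.** Let $S$ be an $r$-linked system with $N$ sets, load at most $k$, rank at most $\rho$, and at most $N$ core vertices. Then
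$$e_{r+2}(N,k+\rho)\le\operatorname{cost}(S).$$

The ranges with $j\ge1$ are reached by adding trees.

**Proposition 9.** Let $G$ have $N$ vertices, maximum degree at most $k$ and diameter at most $t$. Let $j\ge1$ and
$$N\le n\le\bigl(kN-2e(G)\bigr)(k-1)^{j-1}.$$
Then there is a graph with $n$ vertices, maximum degree at most $k$, diameter at most $t+2j$, and the same excess as $G$.

### 2.2 Lower bounds

Conversely, every sparse graph of small diameter contains a system with about as many walks as a linked system must have.

**Theorem 10.** Let $d,j,n,k$ be as in Theorem 4, and suppose that $t=d-2j\ge2$. Let $G$ have $n$ vertices, maximum degree at most $k$, diameter at most $d$, and excess $O(n^2/k^{d-1})$. Then there is a system $S$ of load at most $k$ such that
$$\operatorname{cost}(S)\le\operatorname{exc}(G)+o\!\left(\frac{n^2}{k^{d-1}}\right),\qquad W_{t-2}(S)\ge(1-o(1))\left(\frac n{k^j}\right)^2 .$$

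### 2.3 Cost of linked systems

**Theorem 11.** Fix $t\ge2$ and $\varepsilon>0$. Suppose that $a=N/k^{t-1}$ satisfies $1\ll a\ll k$. Then there is a $(t-2)$-linked system with $N$ sets, load at most $k$, rank $O(a)$, $O(aN/k)$ core vertices, and cost at most $(c_t+\varepsilon+o(1))\,aN$.

The matching lower bound is an exact inequality, valid for all systems.

**Theorem 12.** For every $t\ge2$ and every system $S$ of load at most $k$,
$$W_{t-2}(S)\le\frac{k^{t-1}}{c_t}\operatorname{cost}(S).$$

A $(t-2)$-linked system with $N$ sets satisfies $N^2\le W_0(S)+\dots+W_{t-2}(S)$. Hence the two theorems determine the optimum.

**Corollary 13.** For fixed $t\ge2$ and $k^{t-1}\ll N\ll k^t$, the least cost of a $(t-2)$-linked system with $N$ sets and load at most $k$ is $(c_t+o(1))N^2/k^{t-1}$.

**Proof idea.** For Theorem 12, consider the random walk on the core that stops when it steps into a set. Both the cost and the number of walks can be expressed through its spectrum. For odd $t$, the best choice is a single positive eigenvalue. For even $t$, it is a pair $\pm\lambda$, which points to a bipartite core with all sets on one side.

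For Theorem 11, we replace every point of a projective plane by a copy of a graph with small distances. For odd $t$, this is a graph close to the Moore bound. For even $t$, we need a bipartite analogue whose two degrees have a prescribed ratio. We construct one that fails on a small proportion of pairs, and then serve these pairs by adding new elements.

## 3 Related work

### 3.1 Sparse graphs of given diameter

**Diameter two.** Erdős, Rényi and Sós [8] showed that polarity graphs are asymptotically optimal when $k\sim\sqrt n$, and they treated the range $\sqrt n\ll k\ll n$. For $k$ linear in $n$, Pach and Surányi [12] reduced the problem to linear programs on weighted intersecting hypergraphs; see also [14]. Versions with a forbidden clique were studied in [9, 1].

**Larger diameter.** Besides the general lower bound quoted above, [8] contains exact results for $d=3$ and large $k$. Further work is due to Bollobás [3]; see [4, Chapter IV] and the survey [2]. These older results are mentioned for comparison, and no proof below depends on them. Separating the vertices of high and low degree, as we do in Section 5, goes back to [8].

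**The degree–diameter problem.** This problem asks for which $n$ any admissible graph exists; see [11]. Cames van Batenburg and Korsky [5] recently proved that the Moore bound is asymptotically attained for every fixed diameter. Their theorem is an essential input to our upper bound. Using graph products to multiply degrees and orders is standard in this area [6, 10].

### 3.2 Intersecting families

Balanced intersecting systems were introduced in [13], where their optimal rank on $\kappa$ elements is shown to be $(1+o(1))\sqrt\kappa$. We follow that paper in presenting the argument as a two-way correspondence between solutions and systems, and our construction for even $t$ resembles its strategy of starting from a projective plane and enlarging the ground set. The connection between intersecting families and diameter two is older [8, 12].

What we add is the spectral inequality of Theorem 12, the unbalanced graphs of Lemma 18, and the reduction of all the ranges to the same problem on systems.

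## 4 The constructions

### 4.1 From a system to a graph

*Proof of Theorem 8.* Identify the core vertices with distinct elements of $[N]$. Let $G$ be the graph on $[N]$ that consists of the edges of $K$ and all pairs $\{v,x\}$ with $x\in F_v\setminus\{v\}$. It has at most $\operatorname{cost}(S)$ edges.

The degree of $v$ is at most $|F_v|$, plus the load of $v$ if $v$ is a core vertex. So all degrees are at most $k+\rho$.

Every vertex $v$ is equal or adjacent to each element of $F_v$. Therefore
$$\operatorname{dist}_G(u,v)\le2+\operatorname{dist}_K(F_u,F_v)\le r+2. \qquad\blacksquare$$

### 4.2 Adding trees

*Proof of Proposition 9.* Give each vertex $v$ of $G$ exactly $k-\deg(v)$ new children. Give each new vertex $k-1$ children, and continue down to depth $j$. The last level has $(kN-2e(G))(k-1)^{j-1}\ge n$ vertices. Now delete new leaves one at a time until $n$ vertices remain.

The excess is unchanged and the degrees are at most $k$. Every vertex is within distance $j$ of $G$, so the diameter is at most $t+2j$. ∎

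## 5 Lower bounds

In this section, $d,j,n,k$ are as in Theorem 4. Put
$$t=d-2j,\qquad N=\frac n{k^j},\qquad a=\frac n{k^{d-j-1}} .$$
Then $1\ll a\ll k$, $\;N=ak^{t-1}$ and $aN=n^2/k^{d-1}$. Let $G$ be a graph with $n$ vertices, maximum degree at most $k$, diameter at most $d$, and excess $O(aN)$.

### 5.1 Removing the trees

The following lemma also applies when $t=1$.

**Lemma 14.** The graph $G$ has a connected subgraph $G'$ with the same excess and $O(aN)$ edges. Moreover, $G'$ contains a set $Z$ of $(1+o(1))N$ vertices that are pairwise at distance at most $t$ in $G'$.

*Proof.* A tree of diameter at most $d$ is covered by two balls of radius $\lfloor d/2\rfloor$. Since $d-j-1\ge\lfloor d/2\rfloor$, such a tree has $o(n)$ vertices if its degrees are at most $k$. In particular, $G$ is not a tree.

Let $G'$ be obtained from $G$ by repeatedly deleting vertices of degree $1$. It is connected, has minimum degree at least $2$, and has the same excess $X\ge1$ as $G$. The graph $G$ consists of $G'$ with a rooted tree, possibly trivial, hanging at each vertex.

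Distances inside $G'$ and inside each hanging tree are the same as in $G$. So every hanging tree has $o(n)$ vertices. The *depth* of a vertex is its distance from the root of its tree.

**The size of $G'$.** If $G'$ is a cycle, its length is at most $2d+1$. Otherwise, $G'$ is a subdivision of a multigraph with minimum degree at least $3$. If this multigraph has $v_0$ vertices and $e_0$ edges, then $e_0-v_0=X-1$ and $3v_0\le2e_0$. Thus $e_0\le3(X-1)$.

Each of its edges corresponds to a path of length at most $2d+1$, possibly closed. Indeed, a longer one would contain a vertex at distance more than $d$ from both of its ends. In both cases,
$$|G'|\le e(G')\le3(2d+1)X=O(aN).$$

**No vertex has depth greater than $j$.** Suppose that some vertex has depth $i$. The $n-o(n)$ vertices outside its tree lie within distance $d-i$ of its root. Hence $n-o(n)\le2k^{d-i}$. As $n\gg k^{d-j-1}$, we get $i\le j$.

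**Almost every vertex has depth exactly $j$.** For $j=0$ this is now clear. For $j\ge1$, the number of vertices of depth less than $j$ is at most
$$2k^{j-1}|G'|=O(aNk^{j-1})=O(na/k)=o(n).$$

Each tree has at most $k^j$ vertices of depth $j$. So at least $(1-o(1))N$ trees contain such a vertex. The roots of any two of these trees are at distance at most $d-2j=t$. We take $Z$ to be a set of $(1+o(1))N$ of these roots. ∎

### 5.2 A graph induces a system

*Proof of Theorem 10.* Take $G'$ and $Z$ from Lemma 14. Let $H$ be the set of vertices whose degree in $G'$ is at least $\sqrt{ak}$, and let $L=Z\setminus H$. Then
$$|H|=O\bigl(aN/\sqrt{ak}\bigr)=o(N),\qquad |L|=(1+o(1))N.$$
Let $S$ have core $G'[H]$ and one set $F_v$ for each $v\in L$, namely the set of neighbours of $v$ in $H$. The load of $S$ is at most $k$.

**Estimating the cost.** The cost of $S$ is at most the number of edges of $G'[H\cup L]$. Deleting $\operatorname{exc}(G)$ suitable edges turns $G'$ into a tree, so
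$$\operatorname{cost}(S)\le\operatorname{exc}(G)+|H|+|L|=\operatorname{exc}(G)+o(aN).$$

**Estimating the number of walks.** For each ordered pair of distinct vertices of $L$, fix a shortest path in $G'$ between them. These are $(1+o(1))N^2$ paths, each of length at most $t$.

The number of walks of length $i\ge1$ in $G'$ is at most $2e(G')k^{i-1}$. Hence only $O(aNk^{t-2})=O(N^2/k)$ of our paths have length less than $t$.

Next, we count the walks $v_0\dots v_t$ with $v_i\notin H$ for a given $1\le i\le t-1$. There are at most $2e(G')$ choices for $(v_{i-1},v_i)$, at most $\sqrt{ak}$ choices for $v_{i+1}$, and at most $k$ choices for each of the other $t-2$ vertices. Summing over $i$, we get
$$O\bigl(aN\sqrt{ak}\,k^{t-2}\bigr)=O\bigl(N^2\sqrt{a/k}\bigr)=o(N^2)$$
walks.

Thus $(1-o(1))N^2$ of our paths have length $t$ and all interior vertices in $H$. Each of them is a different tuple counted by $W_{t-2}(S)$. ∎

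## 6 Cost of linked systems

### 6.1 Lower bound

We prove Theorem 12. Delete every component of the core on which $\ell$ vanishes identically. This preserves $W_{t-2}(S)$ and does not increase the cost. If nothing remains, the claim is trivial.

Let $D(x)$ be the load of $x$, so that $1\le D(x)\le k$. For real functions on $V(K)$, define
$$\langle g,h\rangle=\sum_xD(x)g(x)h(x),\qquad (Pg)(x)=\frac1{D(x)}\sum_{x'\sim x}g(x').$$
The operator $P$ is self-adjoint for this inner product.

All its eigenvalues lie in $(-1,1)$. Indeed, suppose that $Pg=\lambda g$ with $g\ne0$ and $|\lambda|\ge1$, and let $x$ maximize $|g|$. Then $\ell(x)=0$, and all neighbours of $x$ maximize $|g|$ as well. So $\ell$ vanishes on the whole component of $x$, which is a contradiction.

Let $f=\mathbf 1-P\mathbf 1$, that is, $f(x)=\ell(x)/D(x)$. For $i\ge0$, put
$$\nu_i=\langle f,P^if\rangle=\sum_{x_0\dots x_i}\frac{\ell(x_0)\,\ell(x_i)}{D(x_0)\cdots D(x_i)},$$
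where the sum is over all walks of length $i$ in $K$. In particular, $\nu_i\ge0$ for every $i$. Since all loads are at most $k$,
$$W_{t-2}(S)\le k^{t-1}\nu_{t-2}. \tag{1}$$

Expand $f$ in an orthonormal eigenbasis of $P$. This gives a finitely supported nonnegative measure $\nu$ on $(-1,1)$ with $\nu_i=\int\lambda^i\,d\nu(\lambda)$.

We have $\langle\mathbf 1,\mathbf 1\rangle=\sum_x\ell(x)+2e(K)$ and $\langle\mathbf 1,P\mathbf 1\rangle=2e(K)$. Using $\mathbf 1=(I-P)^{-1}f$, we obtain
$$\operatorname{cost}(S)=\langle\mathbf 1,\mathbf 1\rangle-\tfrac12\langle\mathbf 1,P\mathbf 1\rangle=\int\frac{2-\lambda}{2(1-\lambda)^2}\,d\nu(\lambda)=\sum_{i\ge0}\Bigl(1+\frac i2\Bigr)\nu_i. \tag{2}$$

**Odd $t$.** For every $\lambda\in(-1,1)$,
$$\frac{2-\lambda}{2(1-\lambda)^2}\ge c_t\lambda^{t-2}.$$
For $\lambda>0$ this follows from the definition of $c_t$. For $\lambda\le0$ the right-hand side is not positive. Integrating, we get $\operatorname{cost}(S)\ge c_t\nu_{t-2}$.

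**Even $t=2m+2$.** We have $(1-y)^{-2}\ge c_ty^m$ for all $y\in[0,1)$, also when $m=0$. The terms with odd $i$ in (2) are nonnegative, so we may drop them:
$$\operatorname{cost}(S)\ge\sum_{i\ge0}(1+i)\nu_{2i}=\int\frac{d\nu(\lambda)}{(1-\lambda^2)^2}\ge c_t\int\lambda^{2m}\,d\nu(\lambda)=c_t\nu_{t-2}.$$

In both cases, Theorem 12 follows from (1). ∎

### 6.2 Upper bound

We prove Theorem 11. Apart from the prime number theorem and the existence of projective planes of prime order, we use one external result.

**Theorem 15 (Cames van Batenburg and Korsky [5, Theorem 1.1]).** For every fixed $r\ge1$, the largest order of a graph with maximum degree at most $\Delta$ and diameter at most $r$ is $(1+o(1))\Delta^r$ as $\Delta\to\infty$.

**Replacing the points of a plane by graphs.** In the next lemma, we call the vertices of $T$ *ports*.

**Lemma 16.** Let $R$ be a graph, let $T\subset V(R)$ be nonempty, and let $b>0$. Suppose that $s=N/(b|T|)$ satisfies $1\ll s\ll b$. Then there are a system $S$ with $N$ sets and a map $\tau:[N]\to T$ with the following properties.

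1. The core consists of $(1+o(1))s^2$ disjoint copies of $R$, and all sets have size $(1+o(1))s$.
2. Each copy of a port lies in at most $b$ sets, and the other core vertices lie in none.
3. The map $\tau$ takes each value at most $\lceil N/|T|\rceil$ times.
4. For all $u,v$, we have $\operatorname{dist}(F_u,F_v)\le\operatorname{dist}_R(\tau(u),\tau(v))$.

In particular,
$$\operatorname{cost}(S)=(1+o(1))\frac{N^2}{b|T|}\left(1+\frac{e(R)}{b|T|}\right). \tag{3}$$

*Proof.* Put $\eta=4s/b=o(1)$, and let $q$ be the least prime with $q\ge(1+\eta)s$. Then $q=(1+o(1))s$. A projective plane of order $q$ has $\kappa=q^2+q+1$ points and $\kappa$ lines. Take one copy $R_p$ of $R$ for each point $p$.

Distribute the indices $v\in[N]$ as evenly as possible among the ports; this defines $\tau$. Then distribute the indices of each port as evenly as possible among the lines. Let $F_v$ consist of the copies of $\tau(v)$ in the graphs $R_p$, where $p$ runs over the $q+1$ points on the line of $v$.

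Properties 1 and 3 are immediate. Property 4 holds because any two lines have a common point.

Every point lies on $q+1$ lines, and $\kappa>q(q+1)$. So the number of sets containing a given copy of a port is at most
$$(q+1)\left\lceil\frac{N}{\kappa|T|}\right\rceil\le\frac{sb}{q}+q+1\le\frac b{1+\eta}+2s\le b-\frac{b\eta}2+2s=b .$$
This is property 2. Finally, the cost is $(1+o(1))(sN+s^2e(R))$, which is (3). ∎

For $t=2$, take $R$ to be a single port and $b=k$. Then $s=a$, and Lemma 16 proves Theorem 11.

**Construction for odd $t$.** The following lemma holds for both parities of $t$.

**Lemma 17.** Fix $t\ge3$ and $y\in(0,1)$, and suppose that $a=N/k^{t-1}$ satisfies $1\ll a\ll k$. Then there is a $(t-2)$-linked system with $N$ sets, load at most $k$, rank $O(a)$, $O(aN/k)$ core vertices, and cost at most
$$\left(\frac{2-y}{2y^{t-2}(1-y)^2}+o(1)\right)aN .$$

*Proof.* By Theorem 15, there is a graph $R$ with maximum degree at most $yk$, diameter at most $t-2$, and $(1+o(1))(yk)^{t-2}$ vertices. Apply Lemma 16 with $T=V(R)$ and $b=(1-y)k$. Here $s=\Theta(a)$, so the lemma applies.

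The system is $(t-2)$-linked, and its load is at most $yk+b=k$. Its rank is $O(a)$, and its core has $O(a^2k^{t-2})=O(aN/k)$ vertices. Since $e(R)\le yk|T|/2$, formula (3) bounds the cost by
$$(1+o(1))\frac{aN}{y^{t-2}(1-y)}\left(1+\frac y{2(1-y)}\right).$$
This is the stated expression. ∎

The best choice of $y$ proves Theorem 11 for odd $t$. For later use, note that $y=1/2$ gives cost at most $(2^t+o(1))N^2/k^{t-1}$ for every $t\ge3$.

**Unbalanced bipartite graphs.** For even $t$ we first construct an auxiliary graph of constant size.

**Lemma 18.** Let $m\ge1$ and $y,\delta\in(0,1)$. There are positive integers $\Delta_1,\Delta_2$ and a bipartite graph $B$ with parts $U_1,U_2$ such that:

1. the degrees in $U_i$ are at most $\Delta_i$ for $i=1,2$, and $(1-\delta)y\le\Delta_1/\Delta_2\le y$;
2. $|U_1|\ge(1-\delta)(\Delta_1\Delta_2)^m$;
3. all but at most $\delta|U_1|^2$ ordered pairs of vertices of $U_1$ are joined by a walk of length exactly $2m$.

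*Proof.* By the prime number theorem, there are primes $p_1,p_2\ge1+4/\delta$ with $(1-\delta)y\le p_1/p_2\le y$. By Theorem 15, for large $\Delta$ there is a graph $M$ with maximum degree at most $\Delta$, diameter at most $2m$, and $|M|\ge(1-\delta)\Delta^{2m}$.

At most $2\Delta^{2m-1}|M|$ ordered pairs of vertices of $M$ are at distance less than $2m$. We fix $\Delta$ so large that this is at most $\delta|M|^2/2$.

Consider the abelian group
$$\Gamma=\mathbb F_{p_1}^{\,m+1}\times\mathbb F_{p_2}^{\,m}.$$
For each $w\in V(M)$, choose nonzero vectors $\alpha_w\in\mathbb F_{p_1}^{m+1}$ and $\beta_w\in\mathbb F_{p_2}^m$, all uniformly and independently at random. They define subgroups
$$\Gamma^1_w=\langle\alpha_w\rangle\times\{0\},\qquad \Gamma^2_w=\{0\}\times\langle\beta_w\rangle$$
of orders $p_1$ and $p_2$.

Let $U_i$ be the set of pairs $(w,C)$, where $w\in V(M)$ and $C$ is a coset of $\Gamma^i_w$. Join $(w,C)\in U_1$ to $(w',C')\in U_2$ if $ww'\in E(M)$ and $C\cap C'\ne\varnothing$.

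A coset with $p_i$ elements meets at most $p_i$ cosets of any given subgroup. So property 1 holds with $\Delta_i=p_i\Delta$. Also $|U_1|=|M|\,p_1^mp_2^m$, which gives property 2.

For each ordered pair $(w,w')$ at distance exactly $2m$ in $M$, fix in advance a shortest path $w=w_0,w_1,\dots,w_{2m}=w'$. Call the pair *good* if both of the following hold:

- $\alpha_{w_0},\alpha_{w_2},\dots,\alpha_{w_{2m}}$ is a basis of $\mathbb F_{p_1}^{m+1}$;
- $\beta_{w_1},\beta_{w_3},\dots,\beta_{w_{2m-1}}$ is a basis of $\mathbb F_{p_2}^m$.

The probability that $l$ independently chosen uniform nonzero vectors fail to be a basis of $\mathbb F_p^l$ is at most $\sum_{i=1}^{l-1}p^{i-l}\le1/(p-1)$. So each such pair is good with probability at least $1-\delta/2$. Fix an outcome in which all but at most $\delta|M|^2$ ordered pairs of vertices of $M$ are good.

Let $(w,w')$ be good, and let $g,g'\in\Gamma$. Write $\Gamma_i$ for $\Gamma^1_{w_i}$ if $i$ is even, and for $\Gamma^2_{w_i}$ if $i$ is odd. These subgroups generate $\Gamma$, so
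$$g'-g=\gamma_0+\dots+\gamma_{2m}\quad\text{with }\gamma_i\in\Gamma_i .$$
Put $g_i=g+\gamma_0+\dots+\gamma_{i-1}$. The cosets $g_i+\Gamma_i$ and $g_{i+1}+\Gamma_{i+1}$ both contain $g_{i+1}$. Hence the pairs $(w_i,g_i+\Gamma_i)$ form a walk of length $2m$ in $B$ from $(w,g+\Gamma^1_w)$ to $(w',g'+\Gamma^1_{w'})$.

Every $w$ corresponds to the same number of vertices of $U_1$, so property 3 follows. ∎

**Construction for even $t$.** Let $t=2m+2\ge4$ and $y=m/(m+2)$. Fix $\delta\in(0,1)$ so small that
$$c_t(1-\delta)^{-m-1}+9\cdot2^t\delta\le c_t+\varepsilon. \tag{4}$$
Take $B,\Delta_1,\Delta_2$ from Lemma 18; they do not depend on $N$ or $k$. Call an ordered pair of vertices of $U_1$ *exceptional* if it is not joined by a walk of length $2m$.

**Step 1: scaling up.** Let $\Delta=\lfloor k/\Delta_2\rfloor$. By Theorem 15, there is a graph $M'$ with maximum degree at most $\Delta-1$, diameter at most $2m$, and $(1+o(1))(k/\Delta_2)^{2m}$ vertices.

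Define $R$ on $V(B)\times V(M')$ by joining $(z,w)$ to $(z',w')$ if $zz'\in E(B)$ and $w,w'$ are equal or adjacent. Let the ports be $T=U_1\times V(M')$.

Ports have degree at most $\Delta_1\Delta\le yk$, and the other vertices have degree at most $\Delta_2\Delta\le k$. Every edge contains a port, so $e(R)\le yk|T|$. Moreover, $|R|=O(k^{2m})$ and
$$|T|\ge(1-o(1))(1-\delta)^{m+1}y^mk^{2m}.$$

Any two vertices of $M'$ are joined by a sequence of exactly $2m$ steps, each of which follows an edge or stays in place. Therefore, ports $(z,w)$ and $(z',w')$ are at distance at most $2m$ in $R$ unless $(z,z')$ is exceptional.

**Step 2: the main system.** Apply Lemma 16 to $R$ and $T$ with $b=(1-y)k$. Again $s=\Theta(a)$. We get a system with load at most $k$, rank $O(a)$ and $O(aN/k)$ core vertices. By (3), its cost is at most
$$(1+o(1))\frac{aN}{(1-\delta)^{m+1}y^m(1-y)}\left(1+\frac y{1-y}\right)=\bigl(c_t(1-\delta)^{-m-1}+o(1)\bigr)aN .$$

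For $z\in U_1$, let $V_z$ be the set of indices $v$ with $\tau(v)\in\{z\}\times V(M')$. Then
$$|V_z|\le|M'|\left\lceil\frac N{|T|}\right\rceil=(1+o(1))\frac N{|U_1|}.$$
If $u\in V_z$, $v\in V_{z'}$ and $(z,z')$ is not exceptional, then $\operatorname{dist}(F_u,F_v)\le2m=t-2$.

**Step 3: adding new elements.** Put $N'=\lceil3N/|U_1|\rceil$. Since $|U_1|$ is constant, $N'/k^{t-1}=\Theta(a)$.

For each exceptional pair $(z,z')$, take a fresh copy of the system with $N'$ sets given by Lemma 17 with parameter $1/2$. Add its core to our core, disjointly from everything else. We have $|V_z\cup V_{z'}|\le N'$, so we can give each $v\in V_z\cup V_{z'}$ its own member of the new list of sets. Add this set to $F_v$, and discard the unused sets.

The resulting system is $(t-2)$-linked. Its load is still at most $k$, because the cores are disjoint. The number of exceptional pairs is bounded, so the rank remains $O(a)$ and the core still has $O(aN/k)$ vertices. The cost has increased by at most
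$$\delta|U_1|^2\cdot(2^t+o(1))\frac{N'^2}{k^{t-1}}=(9\cdot2^t\delta+o(1))\,aN .$$
By (4), the total cost is at most $(c_t+\varepsilon+o(1))aN$. Theorem 11 is proved. ∎

## 7 Proofs of main theorems

- **Theorem 4, lower bound.** Put $t=d-2j$. Let $G$ have $n$ vertices, maximum degree at most $k$ and diameter at most $d$. We may assume that $\operatorname{exc}(G)\le c_tn^2/k^{d-1}$, since otherwise there is nothing to prove.

  If $t\ge2$, take the system $S$ from Theorem 10. By Theorem 12,
  $$\operatorname{cost}(S)\ge\frac{c_tW_{t-2}(S)}{k^{t-1}}\ge(c_t-o(1))\frac{n^2}{k^{2j+t-1}}=(c_t-o(1))\frac{n^2}{k^{d-1}} .$$
  By the cost estimate in Theorem 10, the same bound holds for $\operatorname{exc}(G)$.

  If $t=1$, the set $Z$ from Lemma 14 is a clique with $(1+o(1))n/k^j\to\infty$ vertices, and $2j=d-1$. Hence
  $$\operatorname{exc}(G)\ge\binom{|Z|-1}2=\Bigl(\frac12+o(1)\Bigr)\frac{n^2}{k^{d-1}} .$$

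- **Theorem 3.** The lower bound is the case $j=0$ above. For the upper bound, fix $\varepsilon>0$, and put $a=n/k^{d-1}$ and $k'=\lfloor k-\sqrt{ak}\rfloor=(1+o(1))k$. Apply Theorem 11 with $t=d$, $N=n$ and load bound $k'$.

  The rank is $O(a)$, which is less than $\sqrt{ak}$. The core has $O(an/k)=o(n)$ vertices. So Theorem 8 gives
  $$e_d(n,k)\le(c_d+\varepsilon+o(1))\frac{n^2}{k^{d-1}} .$$
  Since $\varepsilon$ is arbitrary, the upper bound follows.

- **Theorem 4, upper bound.** The case $j=0$ follows from Theorem 3. Let $j\ge1$ and $t=d-2j$. Fix $\varepsilon>0$ and put $N=\lceil(1+\varepsilon)n/k^j\rceil$, so that $k^{t-1}\ll N\ll k^t$.

  There is a graph $G$ with $N$ vertices, maximum degree at most $k$, diameter at most $t$, and
  $$e(G)=(c_t+o(1))\frac{N^2}{k^{t-1}}=\bigl(c_t(1+\varepsilon)^2+o(1)\bigr)\frac{n^2}{k^{d-1}} .$$
  For $t\ge2$ it is given by Theorem 3, and for $t=1$ it is the complete graph.

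  Since $e(G)=o(kN)$, we have $(kN-2e(G))(k-1)^{j-1}=(1+\varepsilon+o(1))n\ge n$. Also $N\le n$. Proposition 9 gives a graph with $n$ vertices, maximum degree at most $k$, diameter at most $d$, and excess at most $e(G)$. Letting $\varepsilon\to0$ completes the proof. ∎

## 8 Conclusion

### 8.1 Practical insights

In the main range, an asymptotically optimal network can be built from many independent regional networks of hubs. Each ordinary vertex is attached to a few regions, and any two vertices have a region in common.

The parity of the diameter decides how a region is organized. For odd $d$, all hubs play the same role. For instance, when $d=3$, each hub spends about $38\%$ of its capacity on other hubs. For even $d\ge4$, there are two kinds of hubs. Access hubs spend a fraction $4/(d+2)$ of their capacity on ordinary vertices, and the rest on transit hubs, which serve only access hubs.

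These statements are asymptotic, and our constructions need very large $k$ once $d$ is large.

### 8.2 Theoretical insights

Outside the critical scales, the Erdős–Rényi problem is asymptotically equivalent to minimizing the cost of a linked system, and this minimum is governed by a one-variable optimization. Several questions remain.

- What is the constant when $n\sim xk^d$ with fixed $0<x<1$? Here the hubs can form a positive proportion of the vertices, so the reduction in Section 5 no longer applies.
- What happens when $n=\Theta(k^i)$ with $i<d$? The sets of the system then have bounded size, and integrality matters. For $d=2$ the answer is tied to the existence of projective planes [12, 14]. We do not know whether this is so for $d\ge3$.
- Is every nearly optimal graph close to one of the two constructions? Equality in Theorem 12 strongly restricts the measure $\nu$, which suggests a stability theorem.
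- How does $e_d(n,k)$ behave when $d$ grows with $k$? Theorem 12 holds for all $t$, but our constructions are analysed only for fixed $t$.
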